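\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title[Projective normality of general polarized abelian varieties]{Projective normality of general polarized abelian varieties with $\chi(L)\geq 2^{g+1}-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
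A projectively normal polarized abelian variety $(X,L)$ of dimension $g$ satisfies $\chi(L)\geq 2^{g+1}-1$.
We prove the converse for general $(X,L)$ of type $(d_1,\dots,d_g)$, with two explicit exceptions,
whenever the product of the $d_i\neq 3$ exceeds an absolute constant.
In large dimension this settles every type in which $3$ does not occur.
We also show that the entry $3$ causes further exceptions.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$.

Let $(X,L)$ be a polarized abelian variety of dimension $g$ and type $D=(d_1,\dots,d_g)$, so that $d_1|\cdots|d_g$ and $\chi(L)=d_1\cdots d_g$.
By a theorem of S.~Koizumi \cite{Ko}, $L$ is projectively normal if $d_1\geq 3$.
For general $(X,L)$, the case $d_1=2$ is treated by E.~Rubei \cite{Ru},
and threefolds and fourfolds are studied by L.~Fuentes Garc\'{\i}a \cite{FG}.

In arbitrary dimension, a comparison of $\Sym^2H^0(L)$ with $H^0(L^{2})$ shows that projective normality requires $\chi(L)\geq 2^{g+1}-1$.
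A.~Ito \cite{Ito1} proves that this is sufficient for general $(X,L)$ of type $(1,\dots,1,d)$, as conjectured in \cite{FG}.
For general $(X,L)$ of any type, sufficient conditions are $\chi(L)>2^g g!$ by J.~N.~Iyer \cite{Iy},
$\chi(L)\geq (8g)^g/(2\cdot g!)$ by J-M.~Hwang and W-K.~To \cite{HT},
and $\chi(L)\geq 2^{2g-1}$ with $D\neq(2,4,\dots,4)$ by Ito \cite{Ito2}.

Our main result lowers $2^{2g-1}$ to the necessary bound $2^{g+1}-1$ for nearly all types.
We write $d^{(k)}$ for $k$ consecutive entries equal to $d$.

\begin{thm}\label{thm_main}
There is an absolute constant $C$ with the following property.
Let $(X,L)$ be a general polarized abelian variety of type $D=(d_1,\dots,d_g)$.
Assume that $\prod_{d_i\neq 3}d_i\geq C$, or that every $d_i>1$ is even.
Then $L$ is projectively normal if and only if
\[
\chi(L)\geq 2^{g+1}-1
\]
and neither of the following holds:
\begin{enumerate}
\item[(a)] $D=(1^{(a)},2^{(b)},4^{(c)})$ with $b\geq 1$ and $a,c\geq 0$;
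\item[(b)] $\chi(L)=2^{g+1}$ and $d_i=2$ for some $i$.
\end{enumerate}
\end{thm}

The exceptions (a), (b) go back to \cite{Ru} and \cite{FG}; the new point is the sufficiency.
No individual entry of $D$ has to be large.
For instance, the theorem applies to $(1^{(a)},5^{(c)})$, $(1^{(a)},3^{(b)},6^{(c)})$ and $(1^{(a)},3^{(b)},9^{(c)})$
for all $a,b$, once $c$ exceeds an absolute constant.
The following consequences are immediate.

\begin{cor}\label{cor_main}
There are absolute constants $g_0$ and $C$ such that the following hold for a general polarized abelian variety $(X,L)$ of dimension $g$.
\begin{enumerate}
\item If $g\geq g_0$ and no $d_i$ equals $3$, then $L$ is projectively normal if and only if $\chi(L)\geq 2^{g+1}-1$ and neither \textup{(a)} nor \textup{(b)} holds.
\item For an arbitrary type with $\chi(L)\geq C\cdot 3^g$, $L$ is projectively normal if and only if \textup{(a)} does not hold.
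\end{enumerate}
\end{cor}

The next proposition shows that the entries equal to $3$ must be left out of the product in Theorem \ref{thm_main},
and that the base $3$ in Corollary \ref{cor_main} (2) is optimal.

\begin{prop}\label{prop_three}
Let $a\geq 1$ and $b\geq 0$. No polarized abelian variety of type $(1^{(a)},3^{(b)})$ or $(1^{(a)},3^{(b)},6)$ is projectively normal.
\end{prop}

We do not obtain a complete classification.
Theorem \ref{thm_main} leaves out the types $(1^{(a)},3^{(b)},D_0)$, where $D_0$ runs over a finite list independent of $g$,
and we do not know whether they contain exceptions other than those of Proposition \ref{prop_three}.
The constant $C$ is effective, but we have not computed it.

\vspace{2mm}
We now outline the proof.
As in \cite{Iy} and \cite{FG}, projective normality means that certain matrices of theta constants have full rank.
We let the abelian variety degenerate, as is done for very ampleness in \cite{DHS}.
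The leading terms of the minors are then governed by a transportation problem between $\Z^g/2\Z^g$ and $\Z^g/D\Z^g$ with a quadratic cost,
and the rank is full if this problem has a unique solution.
Uniqueness can fail even for a generic cost, so the cost must be constructed.
We do this one coordinate at a time, in the manner of the Knothe rearrangement (cf.\ \cite{CGS}).

When $d_g$ is large, we use the coordinates with $d_i=1$ to break the ties created by the other coordinates, and nothing is lost.
When $d_g$ is bounded, we allow ties but show that they affect an exponentially small proportion of the columns.
This loss is harmless, because a theorem of R.~Tijdeman \cite{Ti} keeps $\chi(L)$ away from $2^{g+1}$.

\vspace{2mm}
In Section \ref{sec_pre}, we introduce the matrices and prove the necessity in Theorem \ref{thm_main}.
Section \ref{sec_deg} sets up the degenerations.
Section \ref{sec_large} treats large $d_g$.
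Section \ref{sec_bdd} treats bounded $d_g$ and completes the proof of Theorem \ref{thm_main}.
Proposition \ref{prop_three} is proved in Section \ref{sec_three}.

\section{Preliminaries}\label{sec_pre}

All constants implied by $O(\cdot)$ are absolute.

\subsection{Abelian varieties}
We regard a type $D$ also as a diagonal matrix, and put $\chi(D)=d_1\cdots d_g$.
For $\tau$ in the Siegel upper half space and $n\in\Z^g$, set $q(n)=\exp(\frac{\pi i}{2}\,{}^tn\tau n)$.
Up to a translation of the line bundle, every polarized abelian variety of type $D$ is $(\C^g/(\Z^g+\tau D\Z^g),L_\tau)$ for some $\tau$,
where $H^0(L_\tau)$ and $H^0(L_\tau^2)$ have the bases
\[
\theta_a(z)=\sum_{n\in a+D\Z^g}q(n)^2e^{2\pi i\,{}^tnz},\qquad
\Theta_u(z)=\sum_{n\in u+2D\Z^g}q(n)e^{2\pi i\,{}^tnz},
\]
indexed by $a\in\Z^g/D\Z^g$ and $u\in\Z^g/2D\Z^g$ (see \cite{BL}).
Passing to the sum and the difference of the summation variables gives
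\begin{equation}\label{eq_mult}
\theta_a\theta_b=\sum_{n\in a-b+D\Z^g}q(n)\,\Theta_{n+2b}.
\end{equation}
By \cite[Section 2]{Iy}, $L$ is projectively normal if and only if $H^0(L)^{\otimes 2}\to H^0(L^2)$ is surjective.
This is an open condition on the irreducible moduli space of type $D$.

\subsection{Matrices of theta constants}

\begin{sett}\label{sett}
Let $I=\{i \mid d_i\text{ is even}\}$, and fix $\nu\in\{0,1\}^I$ and $\psi\in\{\pm1\}^I$. Set
\[
\Lambda=\{n\in\Z^g\mid n_i\equiv\nu_i \bmod 2\text{ for }i\in I\},\qquad \sigma(n)=\prod_{i\in I}\psi_i^{\lfloor n_i/d_i\rfloor}.
\]
A \emph{row} is a class $\eta\subset\Lambda$ modulo $2\Z^g$, and a \emph{column} is a class $\gamma\subset\Lambda$ modulo $D\Z^g$.
Every row meets every column.
Let $M$ be the matrix with entries $M_{\eta\gamma}=\sum_{n\in\eta\cap\gamma}\sigma(n)q(n)$.
\end{sett}

The following is a variant of the criterion in \cite{FG}.

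\begin{lem}\label{lem_matrix}
$L_\tau$ is projectively normal if and only if the rows of $M$ are linearly independent for every $(\nu,\psi)$.
\end{lem}

\begin{proof}
By \eqref{eq_mult}, a linear form $\Theta_u\mapsto\varphi(u)$ kills all products if and only if
\[
\sum_{n\in\gamma}\varphi(n+2b)q(n)=0\qquad\text{for all } b\in\Z^g,\ \gamma\in\Z^g/D\Z^g.
\]
The solutions $\varphi$ are stable under restriction to a class modulo $D\Z^g$, and under translation by $d_i$ in a coordinate $i\in I$.
So it suffices to consider $\varphi$ which are supported on one class $u_0+D\Z^g$ and are eigenfunctions of these translations, say with eigenvalues $\psi_i$.
Take $\nu_i\equiv (u_0)_i \bmod 2$.
On $u_0+D\Z^g$, such $\varphi$ are exactly the products $\sigma f$, where $f$ is a function on the set of rows.
The class $\gamma=u_0-2b+D\Z^g$ runs over all columns, and its equation reads $\sum_\eta f(\eta)M_{\eta\gamma}=0$.
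\end{proof}

The ratio $\sigma(-n)/\sigma(n)$ is constant on a column $\gamma$, so the columns $\gamma$ and $-\gamma$ of $M$ agree up to sign.
We call $\gamma$ \emph{fixed} if $\gamma=-\gamma$.
In that case the ratio is $\sgn(\gamma)=\prod_{i\in I}\psi_i^{2n_i/d_i}$, and the column vanishes if $\sgn(\gamma)=-1$.
Hence the rows can be independent only if
\begin{equation}\label{eq_count}
\#\{\text{columns}\}+\sum_{\gamma\text{ fixed}}\sgn(\gamma)\ \geq\ 2\,\#\{\text{rows}\}.
\end{equation}

\begin{lem}\label{lem_count}
The inequality \eqref{eq_count} holds for every $(\nu,\psi)$ if and only if $\chi(D)\geq 2^{g+1}-1$ and neither \textup{(a)} nor \textup{(b)} holds.
\end{lem}

\begin{proof}
There are $\chi(D)/2^{|I|}$ columns and $2^{g-|I|}$ rows.
The sum in \eqref{eq_count} is a product over $i\in I$.
According as $\nu_i=0$ or $1$, the $i$-th factor is $1$ or $\psi_i$ if $d_i\equiv2 \bmod 4$, and it is $1+\psi_i$ or $0$ if $4|d_i$.
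Let $k$ be the number of $d_i$ divisible by $4$.
The minimum of the product is $1$ if $I=\emptyset$, and $0$ if $|I|=k>0$.
In both cases the condition is $\chi(D)\geq 2^{g+1}-1$.

If $|I|>k$, the minimum is $-2^k$ and the condition is $\chi(D)\geq 2^{g+1}+2^{|I|+k}$.
Since $2^{|I|+k}$ divides $\chi(D)$, this means $\chi(D)>\max\{2^{g+1},2^{|I|+k}\}$.
Here $\chi(D)=2^{|I|+k}$ is the case (a), and $\chi(D)=2^{g+1}$ is the case (b).
\end{proof}

\section{Degenerations of theta constants}\label{sec_deg}

In Sections \ref{sec_deg}--\ref{sec_bdd}, we fix Setting \ref{sett} and assume that $D$ satisfies the conditions of Lemma \ref{lem_count}.
We say that $M$ has \emph{full rank} if its rows are independent for some, hence for general, $\tau$.

A \emph{level} is a set $J$ with $I\subset J\subset\{1,\dots,g\}$, and $J=\{1,\dots,g\}$ is the \emph{last level}.
Let $\Lambda_J\subset\Z^J$ be the projection of $\Lambda$.
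Rows, columns and $\sgn$ are defined in $\Lambda_J$ as before.
The \emph{mass} of a column $\gamma$ is $1$ if it is not fixed, and $1+\sgn(\gamma)/\prod_{i\notin J}d_i$ if it is fixed.
Columns of mass $0$ are ignored from now on.

\begin{defn}
(1) A \emph{plan} is an even function $x:\Lambda_J\to\R_{\geq0}$ with finite support,
whose sum over each column is the mass of that column, and whose sums over all rows are equal.
The common row sum is denoted by $R$; it depends only on the level.

(2) Let $Q$ be a positive definite quadratic form on $\R^J$, and let $u$ be a \emph{row function}, that is, a function constant on rows.
The \emph{contact set} $Z$ of $Q+u$ consists of the points which minimize $Q+u$ in their column.
It is finite and $Z=-Z$.
A point of $Z$ is a \emph{leaf} if its column is not fixed and contains no other point of $Z$.

(3) A \emph{pattern} is a contact set which is the support of a plan.
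It is \emph{rigid} if it contains the support of no other plan.
\end{defn}

There are at most $2^{|I|}$ fixed columns, so
\begin{equation}\label{eq_R}
\Big|R-\prod_{i\in J}\frac{d_i}2\Big|\leq 2^{|I|}.
\end{equation}
At the last level, \eqref{eq_count} says that $R\geq2$.

\begin{lem}\label{lem_final}
$M$ has full rank if, at the last level, there is a rigid pattern or a contact set with a leaf in every row.
\end{lem}

\begin{proof}
Let $Z$ be the contact set of $Q+u$, and choose $\tau$ so that $q(n)=e^{-TQ(n)}$.
After rescaling rows and columns, $M$ tends as $T\to\infty$ to the matrix $M^0$ with entries $\sum_{n\in Z\cap\eta\cap\gamma}\sigma(n)$.
If every row contains a leaf, $M^0$ has an invertible diagonal submatrix involving all rows.

Assume that $Z$ is a rigid pattern.
Consider the bipartite graph whose vertices are the rows and the sets $\{\pm\gamma\}$ of columns, and whose edges are the sets $\{\pm n\}\subset Z$.
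It is a forest without multiple edges, since otherwise we could vary the plan along a cycle.
So each edge gives a non-zero entry of $M^0$; here we use that fixed columns of positive mass have sign $1$.
Each vertex $\{\pm\gamma\}$ has total mass $2$ and each row has mass $R\geq 2$.
By Hall's theorem some matching covers all rows.
A forest has at most one perfect matching, so the corresponding minor of $M^0$ has exactly one non-zero term.
\end{proof}

We enlarge levels by one index at a time.
Adjoining an index $i$ with $d_i=d=2e+1$ is called \emph{adding $d$}.
We write the new points as $(n,m)$ with $n\in\Lambda_J$, $m\in\Z$.
The columns over a column $\gamma$ correspond to the residues of $m$ modulo $d$, and their total mass is $d$ times that of $\gamma$.
Put $\iota(m)=1$ if $m\equiv e+1 \bmod 2$, and $\iota(m)=0$ otherwise.
Over a row $\eta$ lie two rows, $\eta^+$ with $\iota=1$ and $\eta^-$ with $\iota=0$.
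Thus $R$ is multiplied by $d/2$, and a plan projects to $d$ times a plan.

\begin{rem}\label{rem_perturb}
Let $Z$ be the contact set of $F$, and let $F'$ be a quadratic form plus a row function.
For small $\ep>0$, the contact set of $F+\ep F'$ is obtained from $Z$ by keeping the minimizers of $F'$ in each column.
The same holds at the next level, with $Z\times\Z$ in place of $Z$, if the quadratic part of $F'$ is $(m-s(n))^2$ for a linear form $s$.
Indeed, outside $Z$ the function $F$ exceeds its column minimum by a positive constant, and it grows quadratically.
\end{rem}

\begin{lem}\label{lem_lp}
Let $(S,Q)$ be one of the following:
\begin{enumerate}
\item[(i)] $S=\Lambda_J$, and $Q$ is positive definite;
\item[(ii)] $S=Z\times\Z$ for a pattern $Z$ of the preceding level, and $Q=(m-s(n))^2$ with $s$ linear;
\item[(iii)] $S$ is a contact set containing the support of a plan, and $Q$ is any quadratic form.
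\end{enumerate}
Call a plan supported in $S$ optimal if it minimizes $\sum xQ$.
Then the union of the supports of the optimal plans is a pattern.
For some row function $u$, it is obtained from $S$ by keeping the minimizers of $Q+u$ in each column.
Every plan supported in it is optimal.
\end{lem}

\begin{proof}
Plans supported in $S$ exist.
In (ii), distribute a plan on $Z$ over the residues in proportion to their masses, and equally over the two parities.
We may drop the evenness of plans, since we can average over $\pm1$.
Only the finitely many minimizers of $Q$ on the sets $S\cap\eta\cap\gamma$ matter, so we have a finite linear program.
By strict complementarity \cite{GT}, it has a dual optimal solution whose tight constraints correspond exactly to the variables that are positive in some optimal solution.
This gives $u$ and the last assertion.
The resulting set is a contact set by Remark \ref{rem_perturb}.
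\end{proof}

Using (ii) once and (iii) repeatedly, we may minimize a sequence of quadratic forms lexicographically.
If the minimizing plan is unique, its support is a rigid pattern.

\begin{lem}\label{lem_cut}
Let $Z$ be a rigid pattern, and let $\ell$ be a linear form which is injective on $Z\cup\{0\}$. Add $d=1$.
In each row, order the pairs $\pm n\in Z$ by $|\ell(n)|$.
Move the lower half of the mass of the row to the points $(n,0)$, and the upper half to the points $(n,\operatorname{sign}\ell(n))$,
or equally to $(0,\pm1)$ if $n=0$.
The support of the resulting plan is a rigid pattern.
\end{lem}

\begin{proof}
Every plan supported in $Z\times\Z$ projects to the plan on $Z$.
Among these plans, the stated one is the unique lexicographic minimizer of $(m^2,-\ell(n)m)$.
\end{proof}

We call this operation the \emph{cut by $\ell$}. It splits at most one pair $\pm n$ in each row.

\begin{cor}\label{cor_even}
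If every $d_i>1$ is even, then $M$ has full rank.
\end{cor}

\begin{proof}
At level $I$ there is only one row.
For generic $Q$, the contact set meets each column in one point or in a pair $\pm n$.
So it is a rigid pattern, and we cut until we reach the last level.
\end{proof}

Now let $d=2e+1$ be arbitrary.
Let $\ell$ be injective on $Z\cup\{0\}$, and choose a \emph{threshold} $t_\eta>0$ for each row $\eta$.
For $n\in Z\cap\eta$, minimize
\begin{equation}\label{eq_rule}
\big(m^2-d\,\iota(m),\ -\ell(n)m+d\,t_\eta\,\iota(m)\big)
\end{equation}
lexicographically in each residue class of $m$ modulo $d$.
The first component selects the integers with $|m|\leq e+1$.
If $\ell(n)>0$, the second then selects $m=-e+1,\dots,e$, and in the remaining residue class it selects
\[
m=e+1\ \text{ if }\ \ell(n)\geq t_\eta,\qquad m=-e\ \text{ if }\ \ell(n)\leq t_\eta .
\]
We call this last residue \emph{critical} for $n$.
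If $\ell(n)<0$ the signs are reversed, and if $n=0$ we get $|m|\leq e$.
The selected points are said to \emph{obey the threshold rule}.
Over $n\neq0$, the non-critical residues give $e$ points in each of $\eta^\pm$.
The critical residue gives a point in $\eta^+$ if $|\ell(n)|>t_\eta$, and a point in $\eta^-$ if $|\ell(n)|<t_\eta$.

\begin{lem}\label{lem_leaves}
If a contact set has at least $2N$ leaves in every row, then after adding $d$ there is a contact set with at least $2\lfloor dN/2\rfloor$ leaves in every row.
\end{lem}

\begin{proof}
Choose $t_\eta$, not a value of $|\ell|$ on $Z$, with at least $\lfloor N/2\rfloor$ pairs of leaves of $\eta$ on either side.
Apply Remark \ref{rem_perturb} to the two components of \eqref{eq_rule}.
The points over leaves are leaves, and $eN+\lfloor N/2\rfloor=\lfloor dN/2\rfloor$.
\end{proof}

For $d=3$, we will follow the position of a point inside its row. Set
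\[
f_+(A)=\tfrac23\big(A+\min\{A,\tfrac12\}\big),\qquad f_-(A)=\tfrac23\big(A+\max\{A-\tfrac12,0\}\big).
\]

\begin{lem}\label{lem_position}
Let $Z$ be a pattern with at most $\Delta$ non-leaves in each row, where $\Delta\geq1$.
Add $d=3$, and let $Z'\subset Z\times\Z$ be a pattern whose points obey the threshold rule.
For $h\geq 0$, put
\[
A_\eta(h)=\frac{\#\{n\in Z\cap\eta\mid |\ell(n)|>h\}}{R},\qquad
A_{\eta^\pm}(h)=\frac{\#\{(n,m)\in Z'\cap\eta^\pm\mid |\ell(n)|>h\}}{3R/2}.
\]
Then $A_\eta(t_\eta)=\frac12+O(\Delta/R)$ and $A_{\eta^\pm}(h)=f_\pm(A_\eta(h))+O(\Delta/R)$.
\end{lem}

\begin{proof}
Apart from $O(\Delta)$ points of mass at most $2$, the set $Z\cap\eta$ consists of $R+O(\Delta)$ leaves with $|\ell|\neq t_\eta$.
Over each of these lie three points of mass $1$, one in each of $\eta^\pm$ and one decided by the threshold.
So the row sum of $\eta^+$ is $R+RA_\eta(t_\eta)+O(\Delta)$, and it equals $3R/2$.
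This gives the first formula. Counting only the leaves with $|\ell|>h$ gives the second.
\end{proof}

\section{Types with large $d_g$}\label{sec_large}

The aim of this section is the following.

\begin{prop}\label{prop_large}
There is an absolute constant $B$ such that $M$ has full rank if $d_g\geq B$.
\end{prop}

Let $W$ be the subspace spanned by the coordinate axes indexed by $I\setminus\{g\}$.
The \emph{label} $\lambda(n)=(\lambda_1(n),\dots,\lambda_r(n))$ of a point $n$ is the list of its coordinates with $d_i=1$, in the order in which they were added.
Given a pattern $Z$, we call a column \emph{dormant} if it is fixed and meets $Z\cap W$.

\begin{defn}
A rigid pattern $Z$ is \emph{separated} if the following hold.
\begin{enumerate}
\item[(S1)] For $n\in Z$, either $\lambda(n)$ or $-\lambda(n)$ lies in $\{0,1\}^r$.
\item[(S2)] Each dormant column meets $Z$ in a set of the form $\{\pm n\}$.
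\item[(S3)] In any other column, the points of $Z$ have distinct labels, and on those with given $\lambda_1,\dots,\lambda_{i-1}$ the entry $\lambda_i$ takes at most two values.
\end{enumerate}
A \emph{mark} is a pair $(n,i)$ with $n\in Z$ such that the label of some point of $Z$ in the column of $n$ first differs from $\lambda(n)$ in the $i$-th entry.
Let $\Delta$ be $1+\#(Z\cap W)$ plus the largest number of marks in a row.
\end{defn}

In each row of a separated pattern, all but at most $\Delta$ points are leaves outside $W$.
For such a pattern, we choose a linear form $\ell$ which is injective on $Z\cup\{0\}$, has the sign of $\lambda(n)$ whenever $\lambda(n)\neq0$,
and is smaller in absolute value on $Z\cap W$ than on $Z\setminus W$.
For example, take a large multiple of $\sum\lambda_i$, add a generic form vanishing on $W$, and perturb slightly.
Let $t_0$ be the maximum of $|\ell|$ on $(Z\cap W)\cup\{0\}$.
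Below, $C_0$ is a sufficiently large absolute constant.

\begin{lem}\label{lem_step}
Let $Z$ be separated, and add $d=2e+1\geq3$. Assume one of the following:
\begin{enumerate}
\item[(A)] $R\geq C_0\,d\,\Delta$, in which case we put $k=m$;
\item[(B)] $r=1$ and $R\geq C_0\Delta$, in which case we put $k=m-2\lambda_1(n)$.
\end{enumerate}
Then there are a rigid pattern $Z'\subset Z\times\Z$ and points $p_\eta\in Z\cap\eta$ with $t_\eta:=\ell(p_\eta)>t_0$ such that the following hold.
\begin{enumerate}
\item The points of $Z'$ obey the threshold rule, with $k$ in place of $m$.
\item $Z'$ satisfies \textup{(S1)--(S3)}, except that the two points $p_\eta^+,p_\eta^-$ over $p_\eta$ with $k=e+1,-e$ may both belong to $Z'$, and likewise their negatives.
\item Each of $\eta^\pm$ contains at most as many marks as $\eta$.
\end{enumerate}
\end{lem}

We call $p_\eta^+$ and $p_\eta^-$ \emph{twins} if both belong to $Z'$. They have the same column and the same label.

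\begin{proof}
Let $x$ be the plan on $Z$.
By a \emph{lift} we mean a non-negative function on $Z\times\Z$ with finite support,
whose sum over $\{n\}\times\Z$ is $d\,x(n)$ and whose column sums are the masses.
Every plan supported in $Z\times\Z$ is a lift, since $Z$ is rigid.
For thresholds $t_\eta>t_0$, consider
\[
F_0=k^2-d\,\iota(m),\qquad F_i=-\lambda_i(n)k+d\,|\lambda_i(n)|\,\iota(m),\qquad F_{r+1}=-\ell(n)k+d\,t_\eta\,\iota(m),
\]
where $1\leq i\leq r$ and $n\in\eta$.
On $Z\times\Z$, each of these is a quadratic form plus a row function, and row functions have the same sum on all plans.
So $Z'$ will be a rigid pattern if we can choose the thresholds such that exactly one of the lifts minimizing $(F_0,\dots,F_{r+1})$ lexicographically is a plan.

\vspace{1mm}\noindent
{\bf Step 1}: \emph{the choice of $m$ in a residue class.}
Suppose $\ell(n)>0$, so that all $\lambda_i(n)\geq0$.
For $1\leq i\leq r$, the value of $F_i$ at $k=e$ is at most its value at $k=-e-1$, and its values at $k=-e$ and $k=e+1$ are equal.
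The case $\ell(n)<0$ is symmetric, and these $F_i$ vanish if $n=0$.
Hence, for given $n$ and a given residue, the best $m$ is given by the threshold rule.
At this $m$, the value of $F_0$ depends only on $\lambda_1$ and the residue.
The value of $F_i$ for $1\leq i\leq r$ depends only on $\lambda_1,\lambda_i$ and the residue, and it is congruent to $-\lambda_ik$ modulo $d$.

\vspace{1mm}\noindent
{\bf Step 2}: \emph{the amount of each residue given to each point.}
This is a separate problem for each column of $Z$.
Over a dormant column $\{\pm n\}$ with $\ell(n)\geq0$, only $F_{r+1}$ distinguishes $n$ from $-n$.
Since $\ell(n)<t_\eta$, it selects the points $\pm(n,m)$ with $0\leq m\leq e$, and the residue $0$ is divided equally.

In any other column, we divide the points into groups according to $\lambda_1$, then subdivide according to $\lambda_2$, and so on.
Suppose that the amount of each residue given to a group with fixed $\lambda_1,\dots,\lambda_{i-1}$ is known.
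By (S3), this group either stays intact or falls into two subgroups, with entries $\lambda_i\neq\lambda_i'$ and prescribed total masses.
In the latter case, the difference of their values of $F_i$ is congruent to $(\lambda_i'-\lambda_i)m$ plus a constant modulo $d$.
As $d$ is odd, this difference takes distinct values on distinct residues.
So the optimal division is unique: we order the residues by this difference (for $i=1$, first by the difference of $F_0$) and give an initial segment to one subgroup.
At most one residue is shared by the two subgroups.

The last groups are single points by (S3).
Hence all amounts are uniquely determined, symmetric under $\pm1$, and independent of the thresholds.

\vspace{1mm}\noindent
{\bf Step 3}: \emph{the choice of the thresholds.}
Consider the row sum of $\eta^+$ minus that of $\eta^-$.
A point of $Z\cap\eta$ contributes at most $2d$ in absolute value to this difference.
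In case (B) it contributes only $O(1)$.
This is clear for leaves and for dormant columns.
In the other columns there are two points, both use the integers $|m|\leq e-3$ to represent their residues, and the difference of their values of $F_0$ is a non-constant linear function of these $m$.
So each point receives an interval of these integers, together with parts of at most six further residues.

The row $\eta$ contains at least $R-2\Delta$ leaves outside $W$.
Each contributes $-1$ or $1$ according as its critical mass lies in $\eta^-$ or $\eta^+$.
Put the critical mass of all points in $\eta^-$.
Then, for the points outside $W$, move it continuously to $\eta^+$, one pair $\pm n$ after another in decreasing order of $|\ell|$.
By (A) or (B), the difference goes from a negative to a positive value.
Let $\pm p_\eta$ be the pair being moved when it vanishes, with $\ell(p_\eta)>0$.
For $t_\eta=\ell(p_\eta)$, the only freedom in an optimal lift is the division of the critical mass of $\pm p_\eta$.
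So exactly one optimal lift is a plan. Let $Z'$ be its support.

Assertions (1) and (2) follow from the construction.
If $((n,m),i)$ is a mark of $Z'$, then $(n,i)$ is a mark of $Z$ and $m$ lies in the residue shared at the $i$-th division.
Each row contains at most one point of $Z'$ over $n$ with this residue. This proves (3).
\end{proof}

\begin{lem}\label{lem_single}
In Lemma \ref{lem_step}, a suitable cut of $Z'$ is separated.
In passing from $Z$ to this cut, $R$ is multiplied by $d/4$ and $\Delta$ increases by $O(1)$.
\end{lem}

\begin{proof}
We cut by $\ell'=K^2\sum\lambda_i+Kk-\ell(n)$ with $K\gg0$. This preserves (S1).
The points of $Z'\cap W$ have the smallest values of $|\ell'|$ and total mass at most $2\Delta$.
So their new entry is $0$, and (S2) is preserved.

Among the points of $Z'$ over $\eta$ with $\ell(n)>0$, those with $k=e+1$ have $\ell(n)\geq t_\eta$, and those with $k=-e$ have $\ell(n)\leq t_\eta$.
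Let $p^\pm=p_\eta^\pm$ be twins.
If their label is non-zero, then $|\ell'|$ is maximal on $Z'\cap\eta^+$ at $p^+$ and minimal on $Z'\cap\eta^-$ at $p^-$.
So their new entries are $1$ and $0$.
If their label is zero, then each twin maximizes $|\ell'|$ in its row, and $\ell'(p^+)>0>\ell'(p^-)$.
So their new entries are $1$ and $-1$.
In either case the twins are not split, and (S3) holds.
Marks with the new index occur only at twins and at split points, and there are $O(1)$ of these in each row.
\end{proof}

For $d=3$ the factor $d/4$ is less than $1$. We therefore use one cut for two such entries.

\begin{lem}\label{lem_double}
Let $Z$ be separated with $R\geq 3C_0\Delta$.
After adding $3,3,1$ there is a separated pattern, for which $R$ is multiplied by $9/8$ and $\Delta$ increases by $O(1)$.
\end{lem}

\begin{proof}
Let $Z'$ be given by Lemma \ref{lem_step} (A) for $d=3$.
Let $2\delta$ be the least gap between two values of $|\ell|$ on $Z\cup\{0\}$, and put $\ell'=\ell+\ep m$ with $0<\ep\ll\delta$.
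We repeat the proof of Lemma \ref{lem_step} for $Z'$, $\ell'$ and a new coordinate $m'$, assuming for the moment that the new thresholds satisfy
\begin{equation}\label{eq_thresholds}
t_0+\delta<t_{\eta^-}<t_\eta-\delta,\qquad t_\eta+\delta<t_{\eta^+}.
\end{equation}
The only change in Steps 1 and 2 is that a last group may consist of twins $p^\pm$, or of their negatives.
For the residues $m'\equiv 1,-1,0$, the value of $F_{r+1}$ over $p^+$ minus its value over $p^-$ is respectively
\[
0,\qquad 3(t_\eta-t_{\eta^-}),\qquad 3(t_{\eta^+}-t_{\eta^-})
\]
up to $O(\ep)$.
By \eqref{eq_thresholds} these numbers are strictly increasing.
So the amounts are again unique and independent of the thresholds.

With these amounts, choose the thresholds as in Step 3, moving only the mass of points which do not lie over $W$.
In the rest of the proof, proportions are meant up to $O(\Delta/R)$.
By the count in Lemma \ref{lem_position}, a proportion $1/2$ of the points of $Z'\cap\eta^\pm$ lies above $t_{\eta^\pm}$.
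The proportion above $t_\eta$ is $f_+(1/2)=2/3$ in $\eta^+$ and $f_-(1/2)=1/3$ in $\eta^-$.
Hence \eqref{eq_thresholds} holds, and we obtain a rigid pattern $Z''$.
As before, the number of marks in a row has not increased.

Two points of $Z''$ in a non-dormant column have the same label only if, up to sign, they are twins of the second step, or one lies over $p^+$ and the other over $p^-$.
We cut by $\ell'+\ep'm'$ with $0<\ep'\ll\ep$.
By Lemma \ref{lem_position}, the proportion of its row which lies above a point is
\begin{itemize}
\item $2/3$ and $1/3$ for the two twins of the second step;
\item $f_\pm(2/3)\in\{7/9,5/9\}$ over $p^+$, and $f_\pm(1/3)\in\{4/9,2/9\}$ over $p^-$;
\item $1$ for the points of $W$.
\end{itemize}
So each pair with equal labels receives the new entries $0$ and $1$ without being split, and the points of $W$ receive $0$.
The result is separated, and it has $O(1)$ new marks in each row.
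\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_large}]
Put $w=\prod_{i\in I\setminus\{g\}}(d_i/2)$. We first construct a rigid pattern $Z$.

If $d_g$ is even, take the level $I$ and the contact set of a generic form close to $\sum n_i^2$.
It meets each column in one point or, if the column is fixed, in $\{\pm n\}$.
We have $|n_i|\leq d_i/2$ on $Z$.
There are $O(w)$ points in fixed columns, and they satisfy $|n_g|\in\{0,d_g/2\}$.

If $d_g=2e+1$ is odd, then $I=\emptyset$ and $W=0$. Take the level $\{g\}$.
The contact set of $n^2-d_g\iota(n)$ is $\{|n|\leq e+1\}$.
The points with $|n|<e$ give the two rows masses which differ by at most $2$.
The columns $\pm\{e,-e-1\}$ have total mass $2$ and balance the rows in a unique way.
Lemma \ref{lem_lp} (iii) with $Q=0$ gives a rigid pattern $Z$.

In both cases we cut by a generic form close to $n_g$.
The cut takes place at $|n_g|=d_g/4+O(1)$.
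So the points of $W$ get the label $0$, and two points of $Z$ in a common non-dormant column get the labels $1$ and $-1$.
We obtain a separated pattern with $r=1$, $R=wd_g/4+O(w)$ and $\Delta=O(w)$.

Suppose that some entries greater than $1$ remain, and let $d^*$ be the largest.
Since $d_g\geq B$, we can add $d^*$ and $1$ by Lemmas \ref{lem_step} (B) and \ref{lem_single}.
Next we add each remaining $d\geq5$ by Lemmas \ref{lem_step} (A) and \ref{lem_single}, and the remaining entries $3$ in pairs by Lemma \ref{lem_double}.
After $j\geq0$ of these further operations,
\[
R\geq (9/8)^j\,d^*wd_g/20,\qquad \Delta=O(w+j).
\]
So $R\geq C_0d^*\Delta$ holds throughout if $B$ is large, and all operations are allowed.
If one entry $3$ is left, we add it by Lemma \ref{lem_step} (A).
Finally we add the remaining entries $1$ by cuts, and conclude by Lemma \ref{lem_final}.

It may happen that the first cut, or a later operation, needs an entry $1$ when none is left.
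We then stop before it.
The current pattern has leaves in every row, and all remaining entries are at least $3$.
So we conclude by Lemmas \ref{lem_leaves} and \ref{lem_final}.
\end{proof}

\section{Types with bounded $d_g$}\label{sec_bdd}

In this section we assume that some $d_i>1$ is odd.
Then neither $2$ nor $4$ occurs in $D$, so
\[
D=(1^{(a)},3^{(b)},D_0),
\]
where $D_0$ consists of $c$ entries, all at least $5$.
A \emph{link} of a pattern is an ordered pair $(n,n')$ of distinct points of the pattern in the same column.
We say that it \emph{starts} in the row of $n$.
Every non-leaf other than $0$ is the first point of a link.

\begin{lem}\label{lem_base}
At the level formed by the entries of $D_0$, there is a pattern $Z_0$ with at most $10\cdot2^c$ links starting in each row.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_lp} (i) to a form $Q$ whose coefficients are linearly independent over $\Q$.
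For a link $(n,n')$ with $n\in\eta$ and $n'\in\eta'$, we have $Q(n)-Q(n')=u(\eta')-u(\eta)$.
So $\eta$ and $\eta'$ determine the element $(n-n')(n+n')$ of $\Sym^2\Q^c$.

If $\eta=\eta'$, then $n'=-n$. There are at most two such links for each of the at most $2^c$ fixed columns.

If $\eta\neq\eta'$, the element is non-zero, so $n-n'$ lies on one of two lines by unique factorization.
Write $n-n'=kD_0v$ with $v$ primitive.
The points $n\pm2D_0v$ lie in the row and the column of $n$.
Hence $|\langle n,D_0v\rangle|\leq Q(D_0v)$ for the inner product attached to $Q$, and the same holds for $n'$.
Thus $|k|\leq2$.
This leaves at most $8$ possibilities for $n-n'$, and each determines $n+n'$.
Since there are at most $2^c$ rows, the lemma follows.
\end{proof}

By \eqref{eq_R}, the row sum $R_0$ of $Z_0$ is at least $(5/2)^c-2^c$, so most points of $Z_0$ are leaves.
This comparison fails for the entry $3$, because $3/2<2$. For these entries we need a finer argument.

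\begin{lem}\label{lem_links}
Assume that $c$ exceeds a suitable absolute constant.
For $0\leq j\leq b$, after adding $j$ entries $3$ there is a pattern $Z_j$ with $O(2^{c+j/4})$ links starting in each row.
\end{lem}

\begin{proof}
Put $\Delta_j=11\cdot2^{c+13\lceil j/52\rceil}$ and $R_j=(3/2)^jR_0$.
Since $2^{1/4}<6/5$, we have
\begin{equation}\label{eq_small}
\Delta_j/R_j=O\big((4/5)^{c+j}\big).
\end{equation}
We construct $Z_j$ inductively so that fewer than $\Delta_j$ links start in each row.

For a link $(n,n')$ of $Z_j$ and one of the twelve pairs $(\alpha,\beta)\in\{0,\pm2\}\times\{\pm1,\pm3\}$, put $z=(\alpha n+\beta n')/3$.
Order vectors lexicographically, with the coordinates added earlier being more significant.
Choose a linear form $\ell_j$ which induces this order on the finite set consisting of $Z_j$, $0$ and all these $z$.

The set $Z_j\times\{|m|\leq2\}$ is a contact set, by Remark \ref{rem_perturb} applied to $m^2-3\iota(m)$.
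It contains the support of a plan: lift a plan on $Z_j$ using $|m|\leq1$, and then balance the rows by moving the critical mass of leaves, which is possible by \eqref{eq_small}.
Let $Z_{j+1}$ be the pattern given by Lemma \ref{lem_lp} (iii) for $Q=-\ell_j(n)m$.
It consists of the minimizers in each column of a function
\begin{equation}\label{eq_cost}
-\ell_j(n)m+3t_\eta\,\iota(m)+u_\eta\qquad(n\in\eta)
\end{equation}
with real $t_\eta,u_\eta$.
If $t_\eta\leq0$, every leaf in $\eta$ would send two thirds or more of its mass to $\eta^+$, which is impossible by \eqref{eq_small}.
So $t_\eta>0$, and the points of $Z_{j+1}$ obey the threshold rule.

A link of $Z_{j+1}$ either lies over a link of $Z_j$, or joins two points over one $n$ with $|\ell_j(n)|=t_\eta$.
At most two links of the second kind start in each row.
We say that a link $(n,n')$ of $Z_j$ with $n'\in\eta'$ is \emph{$(\alpha,\beta)$-special} if $\ell_j(z)=t_{\eta'}$.

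\begin{claim}\label{claim_two}
Over a link $(n,n')$ of $Z_j$, at most two links of $Z_{j+1}$ start in a given row. If there are two, then $(n,n')$ is $(\alpha,\beta)$-special for some $(\alpha,\beta)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_two}]
Let $((n,m_1),(n',m_1'))$ and $((n,m_2),(n',m_2'))$ be two such links.
The differences $m_1-m_2$ and $m_1'-m_2'$ have absolute value at most $3$ and are congruent modulo $3$, and the first is even.
The function \eqref{eq_cost} takes the same value at the two points of a link. Hence
\[
\ell_j\big((m_1'-m_2')n'-(m_1-m_2)n\big)=3t_{\eta'}\big(\iota(m_1')-\iota(m_2')\big).
\]
If $m_1'-m_2'$ were even, the two differences would be equal and non-zero, and we would get $\ell_j(n)=\ell_j(n')$.
So $m_1'-m_2'$ is odd, which proves both assertions.
\end{proof}

\begin{claim}\label{claim_return}
If a link of $Z_i$ is $(\alpha,\beta)$-special, then no link of $Z_{i+k}$ over it is $(\alpha,\beta)$-special for $1\leq k\leq52$, $i+k\leq j$.
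\end{claim}

\begin{proof}[Proof of Claim \ref{claim_return}]
Take a chain of links $(n_h,n_h')$ of $Z_h$ for $i\leq h\leq i+k$, each lying over the preceding one.
Put $z_h=(\alpha n_h+\beta n_h')/3$.
Then $z_{h+1}$ projects to $z_h$, and all $z_h$ are lexicographically positive because $z_i$ is.
Let $A_h$ be $1/R_h$ times the number of points of $Z_h$ in the row of $n_h'$ with $|\ell_h|>\ell_h(z_h)$.
Except for the $O(1)$ points over $\pm z_h$, a point satisfies $|\ell_{h+1}|>\ell_{h+1}(z_{h+1})$ if and only if its projection satisfies $|\ell_h|>\ell_h(z_h)$.
So Lemma \ref{lem_position} and \eqref{eq_small} give
\[
A_i=\tfrac12+O\big((4/5)^c\big),\qquad A_{h+1}=f_\pm(A_h)+O\big((4/5)^c\big).
\]
Now $f_\pm(1/2)\in\frac13\Z$, and the Lipschitz functions $f_\pm$ map $3^{-l}\Z$ into $3^{-l-1}\Z$.
Hence $A_{i+k}$ is within $O((4/5)^c)$ of $3^{-52}\Z$.
If the last link were $(\alpha,\beta)$-special, $A_{i+k}$ would also be within $O((4/5)^c)$ of $1/2$.
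This is impossible for large $c$.
\end{proof}

By the two claims, a chain of links branches at most twelve times in $52$ consecutive steps.
So after at most $52$ steps, at most $2^{12}$ links over a given link start in a given row.
Let $i$ be the largest multiple of $52$ with $i\leq j$.
The number of links of $Z_{j+1}$ starting in a row is at most
\[
2^{12}(\Delta_i+2\cdot52)<2^{13}\Delta_i=\Delta_{j+1}.
\]
This completes the induction.
\end{proof}

We will use the following consequence of Baker's theory of linear forms in logarithms.

\begin{thm}[\cite{Ti}]\label{thm_Ti}
For every $B\geq 3$ there is an effectively computable $\kappa>0$ such that $N'-N>N/(\log N)^\kappa$
for all integers $3\leq N<N'$ whose prime factors are at most $B$.
\end{thm}

\begin{prop}\label{prop_bdd}
For every $B\geq3$ there is $c_0$ such that $M$ has full rank if $d_g\leq B$ and $c\geq c_0$.
\end{prop}

\begin{proof}
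By \eqref{eq_R} and Lemma \ref{lem_links}, the number of leaves in each row of $Z_b$ is at least
\[
\frac{\chi(D)}{2^{b+c}}-O(2^{c+b/4})=\frac{\chi(D)}{2^{b+c}}\Big(1-O\big((4/5)^{b+c}\big)\Big).
\]
If this is at least $2^{a+1}$, we add the $a$ entries $1$ by Lemma \ref{lem_leaves} and conclude by Lemma \ref{lem_final}.
So it suffices to show
\begin{equation}\label{eq_goal}
\chi(D)\Big(1-O\big((4/5)^{b+c}\big)\Big)\geq2^{g+1}.
\end{equation}
We have $\chi(D)\geq2^{g+1}-1$, and $\chi(D)\neq2^{g+1}$ because $\chi(D)$ has an odd prime factor.
As $g\geq c_0$ is large, Theorem \ref{thm_Ti} excludes $\chi(D)=2^{g+1}-1$ and gives
\[
\chi(D)\geq2^{g+1}\big(1+(g+1)^{-\kappa}\big).
\]
On the other hand, $B^{b+c}\geq\chi(D)\geq 2^g$, so $(4/5)^{b+c}$ is exponentially small in $g$.
Hence \eqref{eq_goal} holds if $c_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The conditions are necessary by Lemmas \ref{lem_matrix} and \ref{lem_count}.
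Conversely, assume that they hold.
Take $B\geq3$ from Proposition \ref{prop_large} and $c_0$ from Proposition \ref{prop_bdd}, and put $C=B^{c_0}$.
If every $d_i>1$ is even, Corollary \ref{cor_even} applies.
If $d_g\geq B$, Proposition \ref{prop_large} applies.
Otherwise $\prod_{d_i\neq3}d_i\geq C$ forces $c\geq c_0$, and Proposition \ref{prop_bdd} applies.
So $M$ has full rank for each of the finitely many $(\nu,\psi)$.
By Lemma \ref{lem_matrix}, $L_\tau$ is projectively normal for general $\tau$.
\end{proof}

\section{The types $(1^{(a)},3^{(b)})$ and $(1^{(a)},3^{(b)},6)$}\label{sec_three}

\begin{proof}[Proof of Proposition \ref{prop_three}]
We exhibit a linear relation among the rows of a matrix $M$ and apply Lemma \ref{lem_matrix}.
Let $\chi_3$ and $\chi_4$ be the non-trivial Dirichlet characters modulo $3$ and $4$.
For $m\in\Z^g$, put $\varphi(m)=\chi_3(m_1)$ if $3|m_i$ for all $i\geq2$, and $\varphi(m)=0$ otherwise.
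Put $q'(m)=\exp(\frac{\pi i}6\,{}^tm\tau m)$.
On the pairs $(n,m)$ with $n\equiv m\bmod 2$ and $\varphi(m)\neq0$, consider the bijections
\[
\rho_\pm(n,m)=\Big(\frac{m-n}2,\ \pm\frac{3n+m}2\Big).
\]
They preserve $q(n)q'(m)$ and the residues of $n_2,\dots,n_g$ modulo $3$.
Moreover $\rho_\pm$ multiplies $\varphi(m)$ by $\mp1$.

\vspace{1mm}\noindent
{\bf Case 1}: $D=(1^{(a)},3^{(b)})$.
For $z\in\C^g$, put
\[
M_{\eta\gamma}(z)=\sum_{n\in\eta\cap\gamma}q(n)e^{{}^tnz},\qquad f_\eta(z)=\sum_{m\in\eta}\varphi(m)q'(m)e^{{}^tmz}.
\]
The map $\rho_+$ preserves $n+m$, and it preserves the column of $n$ since $d_1=1$.
So it permutes the terms of $\sum_\eta f_\eta(z)M_{\eta\gamma}(z)$ and changes their signs.
Hence this sum is zero.
Since $f(z)\neq0$ for general $z$, the rows of $M(z)$ are dependent for general $z$, and therefore also for $z=0$.

\vspace{1mm}\noindent
{\bf Case 2}: $D=(1^{(a)},3^{(b)},6)$.
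Take $\nu_g=1$ and $\psi_g=-1$.
On each column, $\sigma(n)$ equals $\chi_4(n_g)$ up to a constant sign. Put
\[
f_\eta=\sum_{m\in\eta}\varphi(m)\chi_4(m_g)q'(m).
\]
The function $\varphi(m)\chi_4(m_g)$ is even and non-zero, so $f\neq0$ for general $\tau$.
Among the pairs with $n_g$ odd, $\rho_-$ maps those with $m_g\equiv-n_g \bmod 4$ bijectively onto those with $m_g\equiv n_g \bmod 4$.
It preserves $\varphi(m)$ and the column of $n$, and it changes the sign of $\chi_4(n_g)\chi_4(m_g)$.
Hence $\sum_\eta f_\eta M_{\eta\gamma}=0$ for every $\gamma$.
So the rows of $M$ are dependent for general $\tau$, and therefore for all $\tau$.
\end{proof}

\end{document}
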